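\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Smaller regular hypergraphs of high girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis and Linial showed that the largest Berge girth of an $r$-uniform, $d$-regular hypergraph on at most $n$ vertices lies between $1-o(1)$ and $2+o(1)$ times $\log n/\log((d-1)(r-1))$. We raise the lower constant from $1$ to $11/10$ for all $r\geq 3$ and $d\geq 2$. For prime powers $q$, we raise it to $3/2$ when $\{r-1,d-1\}=\{q,q^3\}$, and to $8/5$ when $\{r-1,d-1\}=\{q,q^2\}$. The construction uses unitary groups of division algebras over function fields. We also prove that their random Cayley hypergraph on $S_n$ has girth $\Omega(\sqrt{n\log n})$ with high probability, improving the bound $\Omega(n^{1/3})$.
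\end{abstract}

\section{Introduction}
How long can the shortest cycle be in a $d$-regular graph on at most $n$ vertices? The length of this cycle is the {\em girth} of the graph, and we write $g_d(n)$ for its largest possible value. For fixed $d\geq 3$, a theorem of Erd\H{o}s and Sachs \cite{es} and the Moore bound give
$$(1-o(1))\log_{d-1}n\leq g_d(n)\leq (2+o(1))\log_{d-1}n.$$
When $d-1$ is a prime power, the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{lps}, Margulis \cite{margulis} and Morgenstern \cite{morgenstern} achieve the constant $4/3$ in place of $1$. Lazebnik, Ustimenko and Woldar \cite{luw} obtained comparable results for fixed girth and large degree. The constant $4/3$ was surpassed only recently. Kadria and Roditty \cite[Lemma 5]{kr} quote, from a work which they cite as [Dou26], the existence for suitable $d$ of arbitrarily large $d$-regular graphs with girth at least
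\begin{equation}\label{eq:dou}\tfrac85\log_{d-1}n-O_d(1).\end{equation}

This paper concerns the same problem for hypergraphs. A hypergraph is {\em $r$-uniform} if every edge has $r$ vertices, and {\em $d$-regular} if every vertex lies in $d$ edges. A (Berge) {\em cycle} of length $l\geq2$ consists of distinct edges $e_1,\ldots,e_l$ and distinct vertices $v_1,\ldots,v_l$ with $v_i\in e_i\cap e_{i+1}$, indices being read modulo $l$. Girth is defined accordingly, and a hypergraph of girth at least $3$ is called {\em linear}. A bipartite graph is {\em $(d,r)$-biregular} if all degrees in one class are $d$ and all degrees in the other are $r$. For $g\geq3$, the $(d,r)$-biregular graphs of girth at least $2g$ are exactly the incidence graphs of the $r$-uniform, $d$-regular hypergraphs of girth at least $g$.

Let $r\geq3$ and $d\geq2$. We write $n_r(g,d)$ for the least order of such a hypergraph, and $g_{r,d}(n)$ for the largest girth attainable on at most $n$ vertices. Put
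$$P=(d-1)(r-1),\qquad c(r,d)=\liminf_{n\to\infty}\frac{g_{r,d}(n)}{\log_P n}.$$
Ellis and Linial \cite{el} proved that $n_r(g,d)<4P^{g+1}$, which together with the Moore bound gives $1\leq c(r,d)\leq2$. They asked whether this gap can be narrowed, perhaps algebraically.

Regular graphs give a partial answer. Their duals deal with $d=2$, and regular bipartite graphs deal with $r=d$. By lowering the degrees on one side, one also gains something when $r$ and $d$ are not too far apart. However, suppose that $\{r-1,d-1\}=\{a,a^\alpha\}$ with $a\geq 2$ and $\alpha\geq1$. Even if (\ref{eq:dou}) held in every degree, this method would only give the constant $\frac45(1+1/\alpha)$. This is $6/5$ for $\alpha=2$, it is $16/15$ for $\alpha=3$, and it is no improvement for $\alpha\geq4$.

Biregular graphs have also been built from unitary groups, mainly for their spectral properties; see \cite{bc,bfg,efmp}, and \cite{dmz} for complexes of higher dimension. The girth bound stated by Evra, Feigon, Maurischat and Parzanchevski \cite{efmp} for their $(p^3+1,p+1)$-biregular graphs corresponds to the constant $1/2$.

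In Section \ref{sec:alg}, we prove that
$$n_r(g,d)\leq P^{10g/11+O(1)},\quad\textrm{and so}\quad c(r,d)\geq\frac{11}{10},\quad\textrm{for all } r\geq3,\ d\geq2,$$
where the implied constant is absolute. For every prime power $q$, we prove that
$$c(r,d)\geq\begin{cases}8/5&\textrm{if }\{r-1,d-1\}=\{q,q^2\}\textrm{ or }r=d=q^3+1,\\ 3/2&\textrm{if }\{r-1,d-1\}=\{q,q^3\}\textrm{ or }r=d=q+1.\end{cases}$$
For fixed $r$ and $d\to\infty$ we obtain $c(r,d)\geq 9/8-o(1)$. Our estimates are uniform in $q$, so they also apply when the girth is fixed and the degree grows.

We know (\ref{eq:dou}) only through its quotation in \cite{kr}, and have not seen its proof or its exact scope. The agreement of the constants suggests that it is closely related to our case $r=d=q^3+1$, and we claim no priority for the constants in the cases that amount to regular graphs. Our purpose is to treat unequal $r$ and $d$, and thereby to improve the bound of \cite{el} for every pair $(r,d)$.

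In Section \ref{sec:random}, we turn to the random Cayley hypergraph on $S_n$ introduced in \cite{el}. The journal version of that paper asserted that its girth is $\Omega(\sqrt{n\log n})$, using an argument of Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite{ghssv} for Cayley graphs. Eberhard \cite{eberhard} found a gap in both proofs. He proved the bound $\Omega(n^{1/3})$ for graphs, and the revised version of \cite{el} proves the same for hypergraphs. We establish the bound $\Omega(\sqrt{n\log n})$ for the hypergraph.

\section{Algebraic lower bounds}\label{sec:alg}
As in \cite{lps,margulis,morgenstern}, we take the quotient of a tree by a congruence subgroup. The girth bound in those papers may be viewed as follows: if a quaternion $\gamma\neq1$ is congruent to $1$, then the norm of $\gamma-1$ is non-zero and highly divisible, so it must have a large denominator. We apply this argument to unitary groups of division algebras of degrees $3$ and $4$. Groups of this kind, in degree $3$ and over number fields, are the ones used in \cite{bc,bfg}.

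Fix a prime power $q$, and integers $s\in\{1,2\}$ and $\nu\in\{3,4\}$. Put $Q=q^s$, and define $a,b,c$ by the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
(s,\nu)&(1,3)&(2,3)&(1,4)&(2,4)\\ \hline
(a,b)&(q,q)&(q,q^3)&(q,q^2)&(q^3,q^3)\\
c&3/2&3/2&8/5&8/5
\end{array}
\end{equation}
In each case, $ab=Q^{\nu-1}$ and $c=2\nu/(\nu+1)$.

Let $k=\mathbb{F}_Q$ and $E=k((t))$, with valuation $v$, ring of integers $\OO=k[[t]]$ and maximal ideal $\pp=t\OO$. Put $x=1+t$. Let $z\mapsto\bar z$ be the continuous involution of $E$ with $\bar x=1/x$ and $\bar\alpha=\alpha^q$ for $\alpha\in k$; thus $\bar t=-t/x$. Let $F$ be its fixed field, with ring of integers $\OO_F$ and maximal ideal $\pp_F$, and write $\Tr z=z+\bar z$. The residue field of $F$ is $\mathbb{F}_q$. The extension $E/F$ is ramified if $s=1$, and unramified if $s=2$.

Besides Hilbert's Theorem 90, we use two standard facts about local fields (see \cite{scharlau,serre}). In an unramified extension, the trace is surjective on integers, and the norm is surjective on units and on principal units. Also, a hermitian form in at least three variables has an {\em isotropic} vector, meaning a vector $e\neq0$ with $h(e,e)=0$.

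Let $\delta=1$ if $s=1$ and $q$ is even, and let $\delta=0$ otherwise. Put $\fa_j=\pp^{j-\delta}$ and $I_j=\Tr(\fa_j)\subset\fa_j$. Then
\begin{equation}\label{eq:ideals} I_0=\OO_F,\qquad I_1=\pp_F,\qquad I_{j+2}=t\bar t\,I_j=\pp_F^sI_j.\end{equation}
This is clear if $\delta=0$. If $\delta=1$, it holds because $\Tr(1/t)=1$, $\Tr(\OO)\subset\pp$, and $v$ is even on $F^\times$.

Let $h$ be a non-degenerate hermitian form, linear in the second variable, on a $\nu$-dimensional $E$-space $V$. A {\em lattice} is the $\OO$-span of a basis. We say that a lattice $L$ has {\em level} $j$ if $h(u,w)\in\fa_j$ and $h(u,u)\in I_j$ for all $u,w\in L$. It suffices to check this on generators. Let $\LL_j$ be the set of lattices that are maximal subject to having level $j$. It is non-empty, since $h$ is non-degenerate, and $\LL_{j+2}=t\LL_j$. Let $\TT$ be the bipartite graph with classes $\LL_0$ and $\LL_1$, in which $L\in\LL_0$ is joined to $L'\in\LL_1$ if $L'\subset L$.

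In the situation of the next lemma, $\TT$ is the Bruhat--Tits tree of the unitary group of $h$, and its degrees can be read from \cite{tits}. We give a direct proof of what we need, valid in every characteristic.

\begin{lemma}\label{lem:tree}
Suppose that $h$ does not vanish identically on any plane in $V$. Then the following hold.
\begin{enumerate}
\item[(i)] $\TT$ has no cycles, and is $(a+1,b+1)$-biregular (with the classes in some order).
\item[(ii)] If $L$ and $L'$ are joined by a path of length $2i$, then $\dim_k(L+L')/L\leq i$.
\item[(iii)] There is $\epsilon\in\{0,1\}$ such that the Gram determinant of $t^\delta h$ on every $L\in\LL_0$ has valuation $\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $(e,f)$ a {\em $j$-pair} if $e$ and $f$ are isotropic and $h(e,f)$ generates $\fa_j$. Given such a pair, put $W=\{e,f\}^\perp$ and $W_i=\{w\in W:h(w,w)\in I_i\}$ for $i\in\mathbb{Z}$. By hypothesis, $W$ has no isotropic vector.

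\begin{claim}\label{claim:split}
The members of $\LL_j$ are exactly the sets $\OO e\oplus\OO f\oplus W_j$, where $(e,f)$ is a $j$-pair. A lattice $L\in\LL_j$ has this form for every $j$-pair it contains, and every isotropic $e\in L\setminus tL$ belongs to such a pair.
\end{claim}
\begin{proof}[Proof of claim:]
Let $u,w\in W_j$, and write $h(u,u)=\Tr\alpha$ and $h(w,w)=\Tr\beta$ with $\alpha,\beta\in\fa_j$. Suppose that $h(u,w)\notin\fa_j$. Then $z\mapsto-(\alpha+z\bar z\beta)/h(u,w)$ is a contraction of $\OO$, and its fixed point $z$ satisfies
$$h(u+zw,u+zw)=\Tr\big(\alpha+zh(u,w)+z\bar z\beta\big)=0.$$
So $u=-zw$, giving $h(u,w)\in\fa_j$, a contradiction. Hence $h(W_j,W_j)\subset\fa_j$. It follows that $W_j$ is an $\OO$-module. Since it spans $W$, on which $h$ is non-degenerate, it is a lattice of level $j$ in $W$.

Thus $\OO e\oplus\OO f\oplus W_j$ has level $j$. Let $L$ be any lattice of level $j$ containing $e$ and $f$, and let $\alpha e+\beta f+w\in L$ with $w\in W$. Pairing with $e$ and $f$ gives $\alpha,\beta\in\OO$, so $w\in L$, and so $w\in W_j$. Therefore $\OO e\oplus\OO f\oplus W_j$ is the unique member of $\LL_j$ containing $e$ and $f$.

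Finally, let $L\in\LL_j$. Isotropic vectors $e\in L\setminus tL$ exist, since $\nu\geq3$; take any one. If $h(e,L)\subset\fa_{j+1}$, then $L+\OO t^{-1}e$ has level $j$, contradicting maximality. So $h(e,f_0)$ generates $\fa_j$ for some $f_0\in L$. Choose $z\in\OO$ with $\Tr(zh(f_0,e))=-h(f_0,f_0)$. Then $(e,f_0+ze)$ is a $j$-pair in $L$.
\end{proof}

For $L\in\LL_j$ and isotropic $e\in L\setminus tL$, define
$$L[e]=\{u\in L:\ h(e,u)\in\fa_{j+1},\ h(u,u)\in I_{j+1}\}.$$
If $(e,f)$ is a $j$-pair in $L$, then
\begin{equation}\label{eq:nbr}L[e]=\OO e\oplus\pp f\oplus W_{j+1}.\end{equation}
So $L[e]\in\LL_{j+1}$ and $tL\subset L[e]\subset L$. By its definition, $L[e]$ is the only member of $\LL_{j+1}$ that lies in $L$ and contains $e$. Every $L'\in\LL_{j+1}$ lying in $L$ arises in this way, because a $(j+1)$-pair in $L'$ cannot lie in $tL$.

It follows that for $L\in\LL_0$ and $L'\in\LL_1$, we have $L'\subset L$ if and only if $tL\subset L'$. So if we identify each lattice with its multiples by powers of $t$, the neighbours of any vertex $L\in\LL_j$ are the lattices $L[e]$. Moreover, $L[e]\neq L[f]$ if and only if $(e,f)$ is a $j$-pair. In that case (\ref{eq:nbr}) gives $\dim_k(L[e]+L[f])/L[e]=1$. Summing along a path proves (ii).

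Fix an isotropic vector $e_0$. Define the {\em height} of $L\in\LL_j$ to be $2i-j$, where $i$ is least with $t^ie_0\in L$. This is unchanged by scaling $L$. The neighbour $L[t^ie_0]$ has height one less than $L$, and all other neighbours have height one more. A highest vertex on a cycle would have two lower neighbours, so there are no cycles.

To find the degree of $L\in\LL_j$, fix a $j$-pair $(e,f)$ in $L$. The set
$$N_j=\{(w,\zeta)\in W\times\fa_j:\ \Tr\zeta+h(w,w)=0\}$$
is a group under $(w,\zeta)(w',\zeta')=(w+w',\zeta+\zeta'-h(w,w'))$, with $(w,\zeta)^{-1}=(-w,\bar\zeta)$. The neighbours of $L$ other than $L[e]$ are the lattices $L[f_\xi]$, where
$$f_\xi=f+w+\frac{\zeta}{h(f,e)}\,e\qquad\textrm{for }\xi=(w,\zeta)\in N_j.$$
We have $h(f_\xi,f_{\xi'})=\bar\zeta+\zeta'+h(w,w')$, which is the second coordinate of $\xi^{-1}\xi'$. Hence $L[f_\xi]=L[f_{\xi'}]$ if and only if $\xi^{-1}\xi'\in N_{j+1}$. The projection $N_j\to W_j$ is surjective, and its kernel is the kernel of $\Tr:\fa_j\to I_j$. So
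$$\deg L-1=[N_j:N_{j+1}]=[W_j:W_{j+1}]\cdot\frac{Q}{[I_j:I_{j+1}]}.$$

We now evaluate this, and prove (iii). The valuation in (iii) is non-negative, and its parity does not depend on the lattice. It therefore suffices to show that it is at most $1$, and for this we need only exhibit a sublattice of $W_0$ on which the corresponding valuation is at most $1$. Take an orthogonal basis $w_1,\ldots,w_{\nu-2}$ of $W$, scaled so that $v(h(w_i,w_i))\in\{0,1\}$ for each $i$.

\textit{Case 1: $s=2$.} Here $Q/[I_j:I_{j+1}]=q$. If $\nu=4$, the two valuations $v(h(w_i,w_i))$ differ, since every unit of $F$ is a norm and $W$ has no isotropic vector. So $[W_j:W_{j+1}]=q^2$ for all $j$. If $\nu=3$, this index is $q^2$ when $j$ has the parity of $v(h(w_1,w_1))$, which is that of $v(\det h)$, and is $1$ otherwise. This gives the stated degrees. The span of the $w_i$ proves (iii).

\textit{Case 2: $s=1$.} By (\ref{eq:ideals}), $I_1=I_2$, so $W_1=W_2=tW_0$. The degrees are therefore $q^{\nu-2}+1$ for $j=0$, and $q+1$ for $j=1$. Each $h(w_i,w_i)$ is a unit, so the span of the $w_i$ gives the valuation $(\nu-2)\delta$. This proves (iii) unless $\nu=4$ and $q$ is even. In that case every element of $k$ is a square, so we may arrange that $h(w_i,w_i)\equiv1\pmod{\pp_F}$. Then $w_1$ and $(w_1+w_2)/t$ lie in $W_0$, and their span gives the valuation $0$.
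\end{proof}

Next we construct a group acting on $\TT$. Let $K=\mathbb{F}_{Q^\nu}$, and let $R$ be the ring of skew Laurent polynomials $\sum_i\alpha_i\tau^i$ over $K$, with $\tau\alpha=\alpha^Q\tau$. We identify $x$ with the central element $\tau^\nu$. The ring $R$ has no zero-divisors, and its units are the non-zero monomials. By the division algorithm, its right ideals are principal. Put $R'=R[1/t]$. Using $1/t=-(1+x+x^2+\cdots)$, we expand elements of $R'$ as Laurent series in $\tau$; congruences modulo $\tau^i$ refer to these expansions.

From now on, $V=K((t))$ and $\Lambda=K[[t]]$. Let $\phi$ be the automorphism of $V$ that raises coefficients to the power $Q$, and choose $\eta\in1+t\Lambda$ with $N_{V/E}(\eta)=x$. Let $K$ act on $V$ by multiplication, and let $\tau$ act by $u\mapsto\eta\phi(u)$. Then $\tau^\nu$ acts as $x$, so we obtain an $E$-linear action of $R'$. By the linear independence of field automorphisms, the induced map $R/tR\to\End_k(K)$ is an isomorphism. Hence a basis of $R$ over $k[x^{\pm1}]$ is also a basis of $\End_\OO(\Lambda)$ over $\OO$. In particular,
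\begin{equation}\label{eq:order}R'\cap\End_\OO(\Lambda)=R,\qquad R/t^iR=\End_\OO(\Lambda/t^i\Lambda)\quad(i\geq1).\end{equation}

For $y\in R'$, the determinant of $y$ on $V$ is its reduced norm in the cyclic algebra $R\otimes k(x)$. It lies in $k[x^{\pm1},1/t]$, and in $k[x^{\pm1}]$ if $y\in R$. We may compute it from the splitting $\alpha\mapsto\mathrm{diag}(\alpha,\alpha^Q,\ldots,\alpha^{Q^{\nu-1}})$, $\tau\mapsto x^{1/\nu}\Pi$, where $\Pi$ is a cyclic permutation matrix. Expanding in powers of $x$, we see the following.
\begin{enumerate}
\item[(D1)] If $y\neq0$ has lowest term $\alpha\tau^i$, then $\det y$ has lowest term $(-1)^{(\nu-1)i}N_{K/k}(\alpha)x^i$. In particular, $\det y\neq0$. If $y\in R$, the same holds for highest terms.
\item[(D2)] If $y=1+\alpha\tau^{\nu i}+\cdots$ with $i\geq1$, then $\det y=1+\Tr_{K/k}(\alpha)x^i+\cdots$.
\end{enumerate}

The next lemma is essentially due to Cartwright and Steger \cite{cs}; see \cite{sarveniazi} for the skew polynomial viewpoint.

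\begin{lemma}\label{lem:cs}
Every lattice $L$ in $V$ equals $f_L\Lambda$ for some unit $f_L$ of $R'$ with $f_L\equiv1\pmod\tau$. Moreover, $\det f_L$ is an integer power of $1-x$.
\end{lemma}
\begin{proof}
Suppose first that $t^i\Lambda\subset L\subset\Lambda$. The right ideal $\{y\in R:y\Lambda\subset L\}$ has a generator $f$. The ideal contains $t^i$, so $f$ is a unit of $R'$. By (\ref{eq:order}), it also contains some $y$ with $y\Lambda+t^i\Lambda=L$, so $f\Lambda=L$. Scaling by a power of $t$ gives such a unit $f$ for every $L$. Multiplying $f$ on the right by a monomial, we make its lowest term $1$. Then $\det f$ is a unit of $k[x^{\pm1},1/t]$ with lowest term $1$, so it is a power of $1-x$.
\end{proof}

Let $\theta$ be the anti-automorphism of $R'$ with $\theta(\tau)=\tau^{-1}$, which acts on $K$ trivially if $s=1$, and by $\alpha\mapsto\alpha^q$ if $s=2$. Put $\omega=1$ if $s=1$, and $\omega=1-\tau$ if $s=2$. Then $\det\omega=(1-x)^{s-1}$, and
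\begin{equation}\label{eq:theta}\theta^2(y)=\tau^{s-1}y\tau^{1-s},\qquad\theta(\omega)\tau^{s-1}=\pm\omega.\end{equation}
We call a sesquilinear form {\em perfect} on a lattice if its Gram matrix there lies in $\mathrm{GL}_\nu(\OO)$.

\begin{lemma}\label{lem:form}
There is a sesquilinear form $\psi$ on $V$, perfect on $\Lambda$, such that $\psi(yu,w)=\psi(u,\theta(y)w)$ for all $y\in R'$. For some $z\in E^\times$, the form $h(u,w)=z\psi(u,\omega w)$ is hermitian and satisfies the hypothesis of Lemma \ref{lem:tree}.
\end{lemma}
\begin{proof}
Let $\sigma$ be the continuous automorphism of the field $V$ which agrees with $\theta$ on $K$ and sends $x$ to $1/x$. It extends the involution of $E$, commutes with $\phi$, and satisfies $\sigma^2=\phi^{s-1}$. The element $\eta\sigma(\eta)$ has norm $x\bar x=1$ in $E$, so by Hilbert's Theorem 90 it equals $\phi(\mu)/\mu$ for some $\mu\in V^\times$. Since $\eta\equiv1\pmod t$, we may multiply $\mu$ by an element of $E^\times$ to get $\mu\equiv1\pmod t$. Define
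$$\psi(u,w)=\Tr_{V/E}(\mu\,\sigma(u)\,w).$$
On $\Lambda/t\Lambda=K$, this reduces to $\Tr_{K/k}(\theta(u)w)$, so it is perfect on $\Lambda$. The adjoint identity is clear for $y\in K$, and the choice of $\mu$ gives $\psi(\tau u,\tau w)=\psi(u,w)$. So the identity holds for all $y\in R'$.

The element $\lambda=\sigma(\mu)\mu^{-1}\eta^{1-s}$ is fixed by $\phi$, so it is a unit of $\OO$, and
$$\overline{\psi(w,u)}=\Tr_{V/E}\big(\sigma(\mu)\,\sigma(u)\,\phi^{s-1}(w)\big)=\lambda\psi(u,\tau^{s-1}w).$$
By (\ref{eq:theta}), it follows that $\overline{\psi(w,\omega u)}=\pm\lambda\psi(u,\omega w)$. Applying this twice gives $\lambda\bar\lambda=1$, so $\pm\lambda=z/\bar z$ for some $z\in E^\times$. For this $z$, the form $h$ is hermitian and non-degenerate.

Suppose that $h$ vanishes on a plane. Then $\nu=4$, and $V$ is an orthogonal sum of two hyperbolic planes, so $v(\det h)$ is even. If $s=2$, this is a contradiction, since on $\Lambda$ we have $v(\det h)=4v(z)+1$. So $s=1$ and $h=z\psi$.

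If $q$ is odd, intersect the plane with $\Lambda$ and reduce modulo $t$. We find that the form $\Tr_{K/k}(uw)$ vanishes on a plane in $K$, so its determinant is a square in $k$. But in a basis $(u_i)$ this determinant is $D^2$, where $D=\det(u_i^{q^j})$. The Frobenius map permutes the four columns cyclically, so $D^q=-D$ and $D\notin k$, a contradiction.

If $q$ is even, use the two hyperbolic planes to choose a lattice $L$ on which $\psi$ is perfect, and which has a basis of isotropic vectors. Let $f=f_L$. The form $\psi(fu,fw)=\psi(u,\theta(f)fw)$ is perfect on $\Lambda$, so $\theta(f)f$ is a unit of $R$, by (\ref{eq:order}). Being fixed by $\theta$, it equals some $\alpha\in K^\times$. Reducing modulo $t$, we get $\Tr_{K/k}(\alpha u_i^2)=0$ for all $u_i$ in some basis of $K$ over $k$. In characteristic $2$ the $u_i^2$ also form a basis, so $\alpha=0$, a contradiction.
\end{proof}

Fix this form $h$, and its graph $\TT$. The adjoint identity shows that $\det\theta(y)=\overline{\det y}$. For $m\geq1$, define groups
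\begin{align*}
G_m&=\{\gamma\in R'^\times:\ \det\gamma=1,\ \gamma\equiv1\ (\mathrm{mod}\ \tau^m)\},\\
\Gamma_m&=\{\gamma\in G_m:\ \theta(\gamma)\omega\gamma=\omega\}.
\end{align*}
The group $\Gamma_m$ preserves $h$, so it acts on $\TT$, preserving each class.

\begin{lemma}\label{lem:move}
If $\gamma\in\Gamma_m\setminus\{1\}$ and $L$ is a vertex of $\TT$, then any path from $L$ to $\gamma L$ has length at least $4m$. If $(s,\nu)=(1,3)$, it has length at least $4m+2$.
\end{lemma}
\begin{proof}
Let $\Delta=\det(\gamma-1)\in k[x^{\pm1},1/t]$. By (D1), $\Delta$ is a non-zero rational function with a zero of order at least $m$ at $x=0$. Since $\theta(\gamma)$ is conjugate to $\gamma^{-1}$, we have
$$\bar\Delta=\det(\gamma^{-1}-1)=(-1)^\nu\Delta,$$
so $\Delta$ also has a zero of order at least $m$ at $x=\infty$. Its only possible pole is at $x=1$, and therefore $v(\Delta)\leq-2m$.

Let the path have length $2i$. We have $(\gamma-1)L\subset L+\gamma L$, so Lemma \ref{lem:tree}(ii) gives $v(\Delta)\geq-i$. Hence $i\geq2m$.

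Now suppose that $(s,\nu)=(1,3)$ and $i=2m$. Then $\gamma L\subset t^{-2m}L$, so $\tr\gamma=(t\bar t)^{-m}y$ for some $y\in\OO$. As $\nu=3$, we have $\Delta=\tr\gamma-\tr\gamma^{-1}=(t\bar t)^{-m}(y-\bar y)$. As $s=1$, we have $y-\bar y\in\pp$. So $v(\Delta)>-2m$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
The number of orbits of $\Gamma_m$ on $\LL_0$ is at most
$$\frac{Q^\nu-1}{Q-1}\,Q^{\nu(m-1)-\lfloor(m-1)/\nu\rfloor}.$$
\end{lemma}
\begin{proof}
For $L\in\LL_0$, put $C_L=t^{v(z)+\delta}\theta(f_L)\omega f_L\in R'$. Up to a fixed unit of $\OO$, we have $t^\delta h(f_Lu,f_Lw)=\psi(u,C_Lw)$. Since $L$ has level $0$ and $\psi$ is perfect on $\Lambda$, (\ref{eq:order}) gives $C_L\in R$. By Lemma \ref{lem:tree}(iii), $v(\det C_L)=\epsilon$. So $v(\det f_L)$ does not depend on $L$. By Lemma \ref{lem:cs}, neither does $\det f_L$, and hence neither does $\det C_L$.

Now $\det C_L$ is a unit of $k[x^{\pm1},1/t]$ of valuation $\epsilon\leq1$, so it is a monomial in $x$ times $(1-x)^\epsilon$. By (D1),
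$$C_L=\alpha\tau^{i}+\alpha'\tau^{i+1},$$
where $i$ and $N_{K/k}(\alpha)\neq0$ do not depend on $L$, and $\alpha'=0$ if and only if $\epsilon=0$. By (\ref{eq:theta}) and $\theta(t)=-t/x$, we have $\theta(C_L)=\pm C_L\tau^{i'}$, where the sign and $i'$ do not depend on $L$. When $\epsilon=1$, comparing highest terms shows that $\alpha$ determines $\alpha'$. So in either case, $C_L$ takes at most $(Q^\nu-1)/(Q-1)$ values.

The elements $f_L$ all lie in one right coset of $G_1$. The coefficient of $\tau^j$ embeds $G_j/G_{j+1}$ in the additive group of $K$. By (D2), the image lies in the kernel of $\Tr_{K/k}$ when $\nu\mid j$. So the $f_L$ lie in at most $Q^{\nu(m-1)-\lfloor(m-1)/\nu\rfloor}$ right cosets of $G_m$.

If $C_L=C_{L'}$ and $G_mf_L=G_mf_{L'}$, then $f_{L'}f_L^{-1}$ lies in $\Gamma_m$ and maps $L$ to $L'$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:bigraph}
Let $q$ be a prime power, take any column of (\ref{eq:table}), and let $m\geq1$. There is an $(a+1,b+1)$-biregular graph of girth at least $4m$, whose smaller class has fewer than
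$$2Q^{\nu m-\lceil m/\nu\rceil}\leq2(ab)^{2m/c}$$
vertices. If $(s,\nu)=(1,3)$, its girth is at least $4m+2$.
\end{theorem}
\begin{proof}
Take the quotient of $\TT$ by $\Gamma_m$. By Lemma \ref{lem:move}, it is a simple graph and the quotient map is a covering, so the degrees are unchanged. As $\TT$ has no cycles, a cycle in the quotient lifts to a path of the same length from some $L$ to some $\gamma L$ with $\gamma\neq1$. So Lemma \ref{lem:move} bounds the girth. Lemma \ref{lem:count} bounds the size, since $(Q^\nu-1)/(Q-1)<2Q^{\nu-1}$.
\end{proof}

\begin{remark}
For $(s,\nu)=(1,3)$ and $m=1$, we obtain a $(q+1)$-regular bipartite graph of girth at least $6$, with at most $q^2+q+1$ vertices in each class. This must be the incidence graph of a projective plane, so Lemmas \ref{lem:move} and \ref{lem:count} are both sharp in this case.
\end{remark}

To reach other degrees, we use the following simple observation.

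\begin{lemma}\label{lem:lower}
Let $X$ be a $(d',r')$-biregular graph with $M$ edges, and let $2\leq d\leq d'$ and $2\leq r\leq r'$. Then there is a $(d,r)$-biregular graph with $rdM$ edges, whose girth is at least that of $X$.
\end{lemma}
\begin{proof}
Order the edges at each vertex of $X$ cyclically. For each vertex in the class of degree $d'$ and each edge at it, create $r$ new vertices. Give each of them $d$ half-edges, labelled by that edge and its $d-1$ successors. Do the same in the other class, with $r$ and $d$ interchanged. Every edge of $X$ now labels $rd$ half-edges on each side, and we match these up arbitrarily. The resulting graph maps to $X$, injectively on the edges at each vertex. A cycle therefore maps to a closed non-backtracking walk of the same length, which contains a cycle of $X$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, and let $(a,b,c)$ be one of
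$$(q,q,\tfrac32),\qquad(q,q^3,\tfrac32),\qquad(q,q^2,\tfrac85),\qquad(q^3,q^3,\tfrac85).$$
Let $r\geq3$ and $d\geq2$ satisfy $\min(r,d)\leq a+1$ and $\max(r,d)\leq b+1$. Then
$$n_r(g,d)\leq(ab)^{g/c+3}\qquad\textrm{for all }g\geq3.$$
Hence, for all $n\geq(ab)^5$,
$$g_{r,d}(n)\geq c\,\frac{\log n}{\log(ab)}-6.$$
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:bigraph} with $m=\lceil g/2\rceil$, obtaining a graph with $M\leq2(b+1)(ab)^{(g+1)/c}$ edges. Lemma \ref{lem:lower} turns it into the incidence graph of an $r$-uniform, $d$-regular hypergraph with girth at least $g$ and with $rM$ vertices. Since $r\leq b+1\leq\frac34ab$, $1/c\leq\frac23$ and $ab\geq4$, we have $rM\leq\frac98(ab)^{g/c+8/3}\leq(ab)^{g/c+3}$. For the second statement, take $g=\lfloor c(\log_{ab}n-3)\rfloor$.
\end{proof}

The case $\{r-1,d-1\}=\{a,b\}$ gives the constants $3/2$ and $8/5$ stated in the Introduction. If $r$ is fixed and $d\to\infty$, the second triple with $d^{1/3}\leq q\leq2d^{1/3}$ gives $c(r,d)\geq9/8-o(1)$. With a little arithmetic, we obtain an improvement for every pair.

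\begin{corollary}\label{cor:all}
There is an absolute constant $C$ such that, for all $r,g\geq3$ and $d\geq2$,
$$n_r(g,d)\leq\big((d-1)(r-1)\big)^{10g/11+C}.$$
Hence $c(r,d)\geq11/10$.
\end{corollary}
\begin{proof}
Write $\langle y\rangle$ for the least prime power that is at least $y$. Nagura \cite{nagura} proved that there is a prime in $(y,6y/5)$ for every $y\geq25$. Together with inspection of the prime powers up to $25$, this gives two facts.
\begin{itemize}
\item For integers $y\geq2$ we have $\langle y\rangle\leq y^{11/10}$, and $\langle y\rangle\leq y^{15/14}$ unless $y=6$.
\item Consecutive prime powers $q'<q$ satisfy $q/q'\leq5/4$, unless $(q',q)$ is $(2,3)$, $(3,4)$ or $(5,7)$.
\end{itemize}

First let $d=2$, and put $q=\langle r-1\rangle\leq P^{11/10}$. Apply Theorem \ref{thm:bigraph} with $(s,\nu)=(1,3)$ and $m=\lceil g/4\rceil$, and then Lemma \ref{lem:lower}. This gives an $r$-regular graph of girth at least $g$, with at most $q^{2g/3+O(1)}\leq P^{11g/15+O(1)}$ edges. Its dual, whose vertices are these edges, is the required hypergraph.

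Now let $d\geq3$. Put $A=\min(r,d)-1\geq2$ and $B=\max(r,d)-1$, so that $P=AB$. By Theorem \ref{thm:main}, it suffices to find a triple with $a\geq A$, $b\geq B$ and $(ab)^{1/c}\leq P^{10/11}$. So it suffices to find a prime power $q\geq A$ satisfying one of
\begin{align*}
\textrm{(I)}\quad&q\geq B\ \textrm{ and }\ q^{22/15}\leq AB;\\
\textrm{(II)}\quad&q^2\geq B\ \textrm{ and }\ q^{33/16}\leq AB;\\
\textrm{(III)}\quad&q^3\geq B\ \textrm{ and }\ q^{44/15}\leq AB.
\end{align*}
Let $q_0=\langle A\rangle$.

\textit{Case 1: $B\leq A^{3/2}$.} Then $q=\langle B\rangle$ satisfies (I), as $q^{22/15}\leq B^{5/3}\leq AB$.

\textit{Case 2: $A^{3/2}<B\leq q_0^2$.} Then $q_0$ satisfies (II), as $q_0^{33/16}\leq A^{5/2}\leq AB$.

\textit{Case 3: $q_0^2<B\leq q_0^3$.} If $A\neq6$, then $q_0^{14/15}\leq A$, so $q_0$ satisfies (III). If $A=6$ and $B\geq51$, it still does, since $7^{44/15}<302$. If $(A,B)=(6,50)$, then $q=8$ satisfies (II).

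\textit{Case 4: $B>q_0^3$.} Let $q=\langle B^{1/3}\rangle$, and let $q'\geq q_0$ be the preceding prime power, so that $B>q'^3$. Then $q$ satisfies (III) if $(q/q')^3\leq A$. This holds unless $A=2$ and $q\in\{3,4,7\}$. For these three values, $q^{44/15}$ is less than $26$, $59$ and $302$ respectively. So we are left with $A=2$ and
$$9\leq B\leq12,\qquad28\leq B\leq29,\qquad\textrm{or}\qquad126\leq B\leq150.$$
In these ranges (II) holds with $q=4$, $7$ and $13$ respectively, since $4^{33/16}<18$, $7^{33/16}<56$ and $13^{33/16}<252$.
\end{proof}

Finally, we may fix the girth and let $q$ grow.

\begin{corollary}\label{cor:turan}
Fix $m\geq2$ and $r\geq3$. For all large $n$, there exist
\begin{enumerate}
\item[(i)] $n$-vertex graphs of girth at least $4m$, with $\Omega(n^{1+2/(5m)})$ edges;
\item[(ii)] $n$-vertex graphs of girth at least $4m+2$, with $\Omega(n^{1+1/\lfloor8m/3\rfloor})$ edges;
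\item[(iii)] $n$-vertex, $r$-uniform hypergraphs of girth at least $2m$, with $\Omega(n^{1+9/(16m)})$ edges.
\end{enumerate}
\end{corollary}
\begin{proof}
For $(s,\nu)=(2,4)$, Theorem \ref{thm:bigraph} gives degree $q^3+1$ on at most $4q^{15m/2}$ vertices. For $(s,\nu)=(1,3)$, it gives degree $q+1$ on at most $4q^{\lfloor8m/3\rfloor}$ vertices. For $(s,\nu)=(2,3)$, it gives a $(q+1)$-uniform hypergraph of degree $q^3+1$ on at most $2q^{16m/3}$ vertices. In this hypergraph, replace each edge by $\lfloor(q+1)/r\rfloor$ disjoint $r$-subsets of it. The girth does not decrease, and the average degree is $\Omega(q^3)$. In each case, let $q$ be the largest power of $2$ for which the bound on the order is at most $n$. Take as many disjoint copies as fit, and add isolated vertices.
\end{proof}

For girth $g$, the exponent in (i) is $1+(8/5-o(1))/g$ as $g\to\infty$, compared with $1+(4/3+o(1))/g$ in \cite{luw}. Already at girth $18$, (ii) gives $1+1/10$ in place of $1+1/11$. The exponent in (iii) exceeds the exponent $1+1/(g-2)$ of the deletion method for every even $g\geq20$.

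\section{Random Cayley hypergraphs}\label{sec:random}
This section is independent of the previous one, and reuses some of its letters. We regard $r$ and $d$ as fixed, and implied constants may depend on them.

\begin{theorem}\label{thm:sym}
Fix $r\geq3$ and $d\geq2$, and let $r\mid n$. Let $\tau_1,\ldots,\tau_d$ be independent and uniformly distributed among the permutations in $S_n$ all of whose cycles have length $r$. Let $H$ be the hypergraph on $S_n$ whose edges are the left cosets of the subgroups $\langle\tau_1\rangle,\ldots,\langle\tau_d\rangle$. With probability tending to $1$ as $n\to\infty$, $H$ is linear, $r$-uniform and $d$-regular, and has girth at least
$$\frac1{10}\sqrt{\frac{n\log n}{r\log((d-1)(r-1))}}.$$
\end{theorem}

\begin{remark}
As in \cite{ghssv,eberhard,el}, we follow points of $[n]$ under a word, revealing the permutations as we go. The proofs in \cite{eberhard,el} use about $n/l^2$ trajectories for a word of length $l$, so that each is likely to avoid the others. We use up to order $n/l$ trajectories, and ask only that a few chosen steps of each avoid the earlier ones. We must also deal with the difficulty identified in \cite{eberhard}, that a trajectory can return to its starting point through steps which are already determined. Claim \ref{claim:dichotomy} does this.
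\end{remark}

\begin{proof}
Let $2\leq l\leq n^{0.51}$, and put $k=\lceil n^{1/8}\rceil$. Fix a word
$$W=\tau_{j_l}^{a_l}\cdots\tau_{j_1}^{a_1},\qquad a_i\in[r-1],\quad j_i\neq j_{i+1}\ \textrm{ for all }i,$$
where the indices are extended periodically modulo $l$. We shall prove that, for large $n$,
\begin{equation}\label{eq:word}\Pr[W=\Id]\leq n^{-n/(50rl)}.\end{equation}

Write $s_i=(j_i,a_i)$ and $s_i^{-1}=(j_i,r-a_i)$. Call $(i,i')\in[l]^2$ a {\em matching pair} if, for some $\varepsilon\in\{1,-1\}$, the equation
\begin{equation}\label{eq:match}s_{i+1+u}=s_{i'+\varepsilon u}^{\,\varepsilon}\end{equation}
holds for all $u\in[k]$, but fails for some $u\in\{-1,0\}$.

\begin{claim}\label{claim:pairs}
There are $O(l^2/k+l)$ matching pairs.
\end{claim}
\begin{proof}[Proof of claim:]
Fix $\varepsilon$ and $i'-\varepsilon i$; there are at most $4l$ ways to do so. Whether (\ref{eq:match}) holds now depends only on the position $i+1+u$. For a matching pair, it holds at positions $i+2,\ldots,i+k+1$ and fails at $i$ or $i+1$. So two possible values of $i$ differ by at most $1$ or by more than $k$, and there are at most $2\lceil l/k\rceil$ such values.
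\end{proof}

A {\em block} is a cycle of one of the $\tau_j$, together with its {\em colour} $j$. The {\em trajectory} of $y\in[n]$ is given by $y_0=y$ and $y_i=\tau_{j_i}^{a_i}(y_{i-1})$ for $i\geq1$. Step $i$ uses the block $B_i$ of colour $j_i$ containing $y_{i-1}$ and $y_i$. Note that $y_i\neq y_{i-1}$ and $B_{i+1}\neq B_i$. Let $U_i$ be the set of points in $B_1,\ldots,B_{i-1}$.

Step $i$ is {\em new} if $B_i$ is not among $B_1,\ldots,B_{i-1}$. A new step $i$ is a {\em collision} if $B_i\setminus\{y_{i-1}\}$ meets $U_i$, and is {\em clean} otherwise. A clean step is always followed by a new step. A new step is {\em irregular} if it is a collision, or if it is not immediately preceded by a new step. A new step $u<i$ is {\em marked at time $i$} if $B_u$ contains $y_{i-1}$, or meets the block of an irregular step earlier than $i$.

Suppose that fewer than $k$ collisions precede step $i$. Then fewer than $2k$ irregular steps do, since a run of new steps can end only with a collision. Each point lies in $d$ blocks, so $O(k)$ steps are marked at time $i$.

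We call a collision $i\leq l$ {\em special} if fewer than $k$ collisions precede it, and one of the following holds.
\begin{enumerate}
\item[(a)] At least two points of $B_i\setminus\{y_{i-1}\}$ lie in $U_i$.
\item[(b)] $y_i\in B_{i'}$ for some $i'<i$ which is within $k$ of a step marked at time $i$.
\item[(c)] $y_i\in B_{i'}$ for some $i'<i$ such that $(i,i')$ is a matching pair.
\end{enumerate}

\begin{claim}\label{claim:dichotomy}
If $W=\Id$, then every trajectory has a special collision, or at least $k$ collisions, among its first $l$ steps.
\end{claim}
\begin{proof}[Proof of claim:]
The trajectory has period $l$, so it has a last new step $i\leq l$, which must be a collision. We have $B_{i+1}=B_{i'}$ for some new step $i'<i$, and so $y_i\in B_{i'}$. Suppose that there are fewer than $k$ collisions, and that (a) and (b) fail at step $i$. We show that $(i,i')$ is a matching pair.

Consider any new step $u<i$ which is not marked at time $i$. It is not irregular, so it is clean, and steps $u-1$ and $u+1$ are new. Also $u+1<i$, since $y_{i-1}\notin B_u$. Suppose that $B_u$ shares a point with $B_{u'}$, for another new step $u'<i$, and let $w=\max(u,u')$. Step $w$ is not irregular, so the shared point is $y_{w-1}$, and step $w-1$ is new. Since $B_{w-1}$ meets $B_u$, step $w-1$ is clean, so $y_{w-1}\notin U_{w-1}$. Hence $\min(u,u')=w-1$. Thus, among the other blocks used before step $i$, the block $B_u$ meets only $B_{u-1}$, in the single point $y_{u-1}$, and $B_{u+1}$, in the single point $y_u$.

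Since (b) fails, we can apply this repeatedly, starting from $i'$. We find that all the steps $i'-k,\ldots,i'+k$ are new, unmarked and earlier than $i$. Their blocks form a path with the intersections just described. Since (a) fails, $B_i$ meets this path only in $y_i$.

After step $i$, the trajectory uses only the blocks $B_1,\ldots,B_i$. It enters $B_{i'}$ at $y_i$, and must leave at a different point which lies in another of these blocks. So $y_{i+1}$ is $y_{i'}$ or $y_{i'-1}$.

Suppose that $y_{i+1}=y_{i'}$. Then $y_i\neq y_{i'}$, so none of $B_{i'+1},\ldots,B_{i'+k}$ meets $B_i$. The trajectory is therefore forced along the path: $B_{i+1+u}=B_{i'+u}$ and $y_{i+1+u}=y_{i'+u}$ for $0\leq u\leq k$. So (\ref{eq:match}) holds with $\varepsilon=1$ for all $u\in[k]$. If it also held for $u=0$ and $u=-1$, we would have $y_i=y_{i'-1}$ and $B_i=B_{i'-1}$, although step $i$ is new.

If $y_{i+1}=y_{i'-1}$, then in the same way $B_{i+1+u}=B_{i'-u}$ and $y_{i+1+u}=y_{i'-1-u}$ for $0\leq u\leq k$. So (\ref{eq:match}) holds with $\varepsilon=-1$ for all $u\in[k]$. If it also held for $u=0$ and $u=-1$, we would have $y_i=y_{i'}$ and $B_i=B_{i'+1}$, which is again impossible.
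\end{proof}

From now on, a trajectory means its first $l$ steps. Suppose that we follow several trajectories in turn, revealing each block when it is first used. Call a step {\em fresh} if its block has not been revealed before, by this or any earlier trajectory. The words `new', `collision' and `special' still refer to one trajectory alone.

\begin{claim}\label{claim:prob}
Let $n$ be large. Condition on the earlier trajectories, and suppose that their blocks cover at most $n/4$ points. Then the next trajectory has a fresh special collision with probability at most $n^{-1/10}$, and has at least $k$ fresh collisions with probability at most $n^{-k/10}$.
\end{claim}
\begin{proof}[Proof of claim:]
Condition on everything revealed before step $i$. This determines whether the step is fresh, the set $U_i$, and the steps marked at time $i$. If the step is fresh, the $r-1$ points following $y_{i-1}$ in $B_i$ form a uniformly random sequence of distinct points from a set of size at least $n/2$.

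So step $i$ is a fresh special collision with probability $O(l^2/n^2+(k^2+p_i)/n)$, where $p_i$ is the number of matching pairs $(i,i')$. By Claim \ref{claim:pairs}, the sum over $i$ is
$$O\left(\frac{l^3}{n^2}+\frac{lk^2}{n}+\frac{l^2}{kn}\right)=O(n^{-0.105}).$$
Similarly, each step is a fresh collision with conditional probability $O(l/n)$. The probability of at least $k$ of these is therefore at most
$$\binom lk\big(O(l/n)\big)^k\leq\big(O(l^2/(kn))\big)^k\leq n^{-k/10}.\qedhere$$
\end{proof}

Say that a point has {\em type $1$} if its trajectory has a special collision, and {\em type $k$} if its trajectory has at least $k$ collisions. For $\kappa\in\{1,k\}$, let $\mathcal{E}_\kappa$ be the event that at least $n/2$ points have type $\kappa$. By Claim \ref{claim:dichotomy}, if $W=\Id$ then $\mathcal{E}_1$ or $\mathcal{E}_k$ occurs.

Fix $\kappa$, put $M=\lfloor n/(4\kappa rl)\rfloor$, and choose $z_1,\ldots,z_M\in[n]$ uniformly, independently of each other and of the $\tau_j$. Follow their trajectories in this order. Let $\mathcal{F}$ be the event that each has a fresh special collision (if $\kappa=1$), or that each has at least $k$ fresh collisions (if $\kappa=k$). The blocks revealed cover at most $Mrl\leq n/4$ points, so Claim \ref{claim:prob} gives
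\begin{equation}\label{eq:F}\Pr[\mathcal{F}]\leq n^{-\kappa M/10}.\end{equation}

\begin{claim}\label{claim:reverse}
$\Pr[\mathcal{F}]\geq4^{-M}\Pr[\mathcal{E}_\kappa]$.
\end{claim}
\begin{proof}[Proof of claim:]
Fix permutations for which $\mathcal{E}_\kappa$ holds. For each point of type $\kappa$, choose $\kappa$ collisions which show that it has this type, and call their blocks its {\em witnesses}. Each map $y\mapsto y_i$ is a bijection, so a given block is used by the trajectories of at most $rl$ points.

Now choose the points in the reverse order $z_M,\ldots,z_1$. Whatever $z_{p+1},\ldots,z_M$ are, there are at least $n/2-M\kappa rl\geq n/4$ points of type $\kappa$ whose trajectories use none of their witnesses. So with probability at least $4^{-M}$, every $z_p$ is such a point. In that case, for each $p$, no witness of $z_p$ is used by the trajectories of $z_1,\ldots,z_{p-1}$. Collisions are new steps, so the chosen collisions are all fresh, and $\mathcal{F}$ occurs.
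\end{proof}

Since $\kappa l=o(n)$, we have $\kappa M=(1-o(1))n/(4rl)$, uniformly in $W$. By (\ref{eq:F}) and Claim \ref{claim:reverse},
$$\Pr[\mathcal{E}_\kappa]\leq4^Mn^{-\kappa M/10}\leq n^{-(1-o(1))n/(40rl)}.$$
Adding the bounds for $\kappa=1$ and $\kappa=k$ proves (\ref{eq:word}).

To finish, let $g$ be the bound in the theorem, so that $g\leq n^{0.51}$ for large $n$. If no word with $l=2$ equals $\Id$, then the subgroups $\langle\tau_j\rangle$ pairwise intersect trivially, so $H$ is linear and $d$-regular. Consecutive edges of a cycle in $H$ are cosets of different subgroups. So, multiplying the quotients of consecutive vertices around a cycle of length $l$, we obtain a word $W$ as above with $W=\Id$. For each $l$, there are at most $d(d-1)^{l-1}(r-1)^l\leq2P^l$ words. By (\ref{eq:word}), the conclusion of the theorem fails with probability at most
$$\sum_{2\leq l<g}2P^l\,n^{-n/(50rl)}\leq4P^g\,n^{-n/(50rg)}=4P^{-g},$$
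which tends to zero.
\end{proof}

\section{Conclusion and open problems}
We now know that $11/10\leq c(r,d)\leq2$ for all $r\geq3$ and $d\geq2$, so the Erd\H{o}s--Sachs argument never gives the right constant. We have not determined $c(r,d)$ for any pair. The constant $2\nu/(\nu+1)$ in our construction would tend to $2$ if $\nu$ could grow. However, a hermitian form in five or more variables over $E$ always vanishes on a plane, so Lemma \ref{lem:tree} is confined to $\nu\leq4$.

Our bounds are weakest when one of $r$ and $d$ is much larger than the other, because Lemma \ref{lem:lower} then discards much of the branching on one side of the tree.

\begin{question}
Is $c(3,d)\geq4/3$ for all large $d$?
\end{question}

The conjecture of Ellis and Linial that the hypergraph of Theorem \ref{thm:sym} has girth $\Omega(n\log n)$ remains open. To improve the exponent $1/2$ by a union bound, one would need an estimate much stronger than (\ref{eq:word}) for most words. Our method stops after about $n/l$ trajectories, when a constant proportion of the blocks may have been revealed.

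\begin{thebibliography}{99}
\bibitem{bc} C. Ballantine and D. Ciubotaru, Ramanujan bigraphs associated with $SU(3)$ over a $p$-adic field, {\em Proc. Amer. Math. Soc.} 139 (2011), 1939--1953.
\bibitem{bfg} C. Ballantine, B. Feigon, R. Ganapathy, J. Kool, K. Maurischat and A. Wooding, Explicit construction of Ramanujan bigraphs, arXiv:1502.02739.
\bibitem{cs} D. I. Cartwright and T. Steger, A family of $\tilde A_n$-groups, {\em Israel J. Math.} 103 (1998), 125--140.
\bibitem{dmz} R. Dalal, A. M\'inguez and J. Zou, Ramanujan complexes from unitary groups over number fields, arXiv:2603.06156.
\bibitem{eberhard} S. Eberhard, The trivial lower bound for the girth of $S_n$, arXiv:1706.09972.
\bibitem{el} D. Ellis and N. Linial, On regular hypergraphs of high girth, {\em Electron. J. Combin.} 21(1) (2014), P1.54; revised version (2017), arXiv:1302.5090.
\bibitem{es} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, {\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.
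\bibitem{efmp} S. Evra, B. Feigon, K. Maurischat and O. Parzanchevski, Ramanujan bigraphs, arXiv:2312.06507.
\bibitem{ghssv} A. Gamburd, S. Hoory, M. Shahshahani, A. Shalev and B. Vir\'ag, On the girth of random Cayley graphs, {\em Random Structures Algorithms} 35 (2009), 100--117.
\bibitem{kr} A. Kadria and L. Roditty, A tight space lower bound for pivot-based distance oracles, arXiv:2610.29624.
\bibitem{luw} F. Lazebnik, V. A. Ustimenko and A. J. Woldar, A new series of dense graphs of high girth, {\em Bull. Amer. Math. Soc.} 32 (1995), 73--79.
\bibitem{lps} A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs, {\em Combinatorica} 8 (1988), 261--277.
\bibitem{margulis} G. A. Margulis, Explicit group-theoretical constructions of combinatorial schemes and their application to the design of expanders and concentrators, {\em Problems Inform. Transmission} 24 (1988), 39--46.
\bibitem{morgenstern} M. Morgenstern, Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$, {\em J. Combin. Theory Ser. B} 62 (1994), 44--62.
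\bibitem{nagura} J. Nagura, On the interval containing at least one prime number, {\em Proc. Japan Acad.} 28 (1952), 177--181.
\bibitem{sarveniazi} A. Sarveniazi, Ramanujan $(n_1,n_2,\ldots,n_{d-1})$-regular hypergraphs based on Bruhat--Tits buildings of type $\tilde A_{d-1}$, arXiv:math/0401181.
\bibitem{scharlau} W. Scharlau, {\em Quadratic and Hermitian Forms}, Springer, 1985.
\bibitem{serre} J.-P. Serre, {\em Local Fields}, Springer, 1979.
\bibitem{tits} J. Tits, Reductive groups over local fields, {\em Proc. Sympos. Pure Math.} 33, Part 1 (1979), 29--69.
\end{thebibliography}

\end{document}
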